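\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Pm}{{\mathcal P}_m}
\newcommand{\E}{{\mathcal E}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title{$\ell^q$-sparse domination by mean oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner proved that a Dini-continuous Calder\'on--Zygmund operator with
$T(1)=0$ is dominated by a sparse sum of mean oscillations. For every
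$1\le q\le\infty$, we characterize the sublinear operators for which this
holds with an $\ell^q$-sum. They are the operators that have the usual
$\ell^q$-sparse bound and pass a test on lacunary sums of bump functions.
We assume neither a kernel nor any additivity over scales. The result also
holds for the cancellative coefficients of Conde-Alonso, Lorist and Rey.

For Calder\'on--Zygmund operators with $T(1)=0$, we show that the Dini
condition cannot be relaxed, and we find the exact regularity under which the
sharp maximal function of $Tf$ has an $\ell^q$ bound by oscillations.
\end{abstract}

\maketitle

\section{Introduction}

For a cube $Q\subset\R^n$ with side length $\ell_Q$ and for $1\le r<\infty$, set
$$
f_Q:=\frac1{|Q|}\int_Qf,\qquad
\langle f\rangle_{r,Q}:=\Big(\frac1{|Q|}\int_Q|f|^r\Big)^{1/r},\qquad
\Omega_r(f;Q):=\langle f-f_Q\rangle_{r,Q}.
$$
The index $r$ is omitted when $r=1$. A family $\Ss$ of cubes is
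$\eta$-sparse if one can choose pairwise disjoint subsets of its cubes $Q$,
each of measure at least $\eta|Q|$.

Let $T$ be a Dini-continuous Calder\'on--Zygmund operator with $T(1)=0$.
Lerner \cite[Theorem 1.1]{L26} proved that every compactly supported
$f\in L^1$ admits a sparse family $\Ss$ with
\begin{equation}\label{ler}
|Tf|\lesssim\sum_{Q\in\Ss}\Omega(f;Q)\chi_Q\quad\text{a.e.}
\end{equation}
This refines the usual sparse bound, which has $\langle f\rangle_Q$ in place
of $\Omega(f;Q)$ (see \cite{LO20}). For smoother kernels it is due to Benea
and Bernicot \cite{BB18}.

More is now known for H\"older-continuous kernels. Di Plinio \cite{DP26}
replaced $\Omega(f;Q)$ by a smaller quantity, built from the cancellative
coefficients of Conde-Alonso, Lorist and Rey \cite{CLR26} by subtracting
polynomials, and showed that this bound is equivalent to $T(1)\in L^\infty$.
He also refers there to a companion result for the intrinsic square function.
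Li \cite{Li26} obtained a bilinear form of \eqref{ler} with oscillations of
both functions.

In this note we determine when the sum in \eqref{ler} can be replaced by the
smaller $\ell^q$-sum, and we do so for arbitrary sublinear operators. Let $\V$
be one of the spaces $C_c^\infty$, $L_c^\infty$, $L^r_c$ of compactly
supported functions, and let $T$ map $\V$ to measurable functions. We call $T$
sublinear if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ a.e. Given
$1\le q\le\infty$, we say that $T$ is \emph{$\ell^q$-dominated by} the
coefficients $a_Q(f)$ if there are $A,\eta>0$ such that every $f\in\V$ admits
an $\eta$-sparse family $\Ss$ with
$$
|Tf|\le A\Big(\sum_{Q\in\Ss}a_Q(f)^q\chi_Q\Big)^{1/q}\quad\text{a.e.}
$$
For $q=\infty$ the sum becomes a supremum.

Let $I:=[-\frac12,\frac12)^n$. Fix a bounded $\varphi\in\V$ equal to $1$ on
$3I$, and set $\varphi_Q(x):=\varphi((x-x_Q)/\ell_Q)$, where $x_Q$ is the
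center of $Q$. We say that $T$ satisfies the \emph{staircase condition} if
\begin{equation}\tag{$S_q$}\label{Sq}
\Big\|T\Big(\sum_{k=1}^Jc_k\varphi_{Q_k}\Big)\Big\|_{L^\infty(Q_J)}
\le B\|c\|_{\ell^q}
\end{equation}
for all scalars $c_k$ and all cubes $Q_1\supset\dots\supset Q_J$ with
$\ell_{Q_{k+1}}\le\ell_{Q_k}/2$. For linear $T$ this says that
$\|(T\varphi_{Q_k}(x))_k\|_{\ell^{q'}}\le B$ a.e.\ on $Q_J$. Denote by $\Pm$
the space of polynomials of degree at most $m$. Our main result reads as
follows.

\begin{theorem}\label{main}
Let $1\le q\le\infty$, $1\le r<\infty$ and $m\ge0$. For a sublinear operator
$T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is $\ell^q$-dominated by $\langle f\rangle_{r,Q}$ and satisfies \eqref{Sq};
\item[(ii)] $T$ is $\ell^q$-dominated by $\Omega_r(f;Q)$;
\item[(iii)] $T$ is $\ell^q$-dominated by $\inf_{p\in\Pm}\langle f-p\rangle_{r,Q}$.
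\end{enumerate}
The constants in {\rm(ii)} and {\rm(iii)} are bounded by a multiple of the sum
$A+B$ of the constants in {\rm(i)}.
\end{theorem}

For $q=1$ it suffices to test \eqref{Sq} on one bump at a time, and the case
$q=r=1$ contains \eqref{ler}; see Section \ref{czo}. The main content of the
theorem is the range $q>1$. There one bump is not enough: the identity is
$\ell^\infty$-dominated by averages and is bounded on each bump, but it fails
\eqref{Sq} for every $q>1$.

The usual induction over stopping cubes relies on the triangle inequality, and
so it produces an $\ell^1$-sum. For this reason the $\ell^q$ principles of
Lorist \cite{Lo21} and of Lerner, Lorist and Ombrosi \cite{LLO22} assume that
$Tf$ is controlled by the $\ell^q$-norm of the contributions of nested annuli.
This property does not follow from $\ell^q$-domination. Indeed, take a
radially decreasing kernel of total mass one, with mass about $1/J$ on each of
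$J$ dyadic annuli. The convolution with it is dominated by the maximal
operator $M$ uniformly in $J$, while on the function $1$ its pieces have
$\ell^q$-norm about $J^{1/q-1}$.

We therefore do not split $Tf$. Instead, we carry down the dyadic tree an
inequality which holds for a whole class of perturbations of $f$. If it failed
on many subcubes, the offending perturbations could be combined into one that
violates it on the parent cube. They are combined with random signs, as in the
classical argument that isolates the diagonal of an operator. The surrounding
stopping time scheme is that of \cite{LO20}, and the subtraction of localconstants or polynomials comes from \cite{BB18,L26,DP26}. A different
self-improvement of sparse bounds was found by Laukkarinen and Lorist
\cite{LL26}.

The argument applies equally to cancellative coefficients. Given $s>0$, let
$\|f\|_Q$ be the supremum of $|Q|^{-1}|\int f\phi|$ over $C^s$-normalized
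bumps $\phi$ supported in $Q$ (see Section \ref{norms}). Following
\cite{CLR26}, for $0<\la<1$ set
\begin{equation}\label{defN}
\begin{gathered}
M_Qf(x):=\sup_{R:\ x\in R\subset Q}\|f\|_R,\\
N^\la_Q(f):=\inf\big\{\alpha>0:|\{x\in Q:M_Qf(x)>\alpha\}|\le\la|Q|\big\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{canc}
Let $1\le q\le\infty$, $s>0$ and $m\ge0$. For a sublinear operator $T$, the
following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is $\ell^q$-dominated by $N^\la_Q(f)$ for some $\la$, and satisfies \eqref{Sq};
\item[(ii)] $T$ is $\ell^q$-dominated by $\inf_{c}N^\la_Q(f-c)$ for some $\la$;
\item[(iii)] $T$ is $\ell^q$-dominated by $\inf_{p\in\Pm}N^\la_Q(f-p)$ for some $\la$.
\end{enumerate}
\end{theorem}

For $q=1$, Theorem \ref{canc} and \cite[Theorem D]{CLR26} give back the sparse
bound in \cite[Theorem I]{DP26}. Our proof decreases the level $\la$, and we do
not claim that it can be preserved.

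We now return to the operators in \eqref{ler}. Given a modulus of continuity
$\omega$, set $\rho_j:=\sum_{k\ge j}\omega(2^{-k})$, so that the Dini
condition is $\rho_0<\infty$. For $0<\delta<1$, let
$$
M^\#_\delta h(x):=\sup_{Q\ni x}\inf_c\Big(\frac1{|Q|}\int_Q|h-c|^\delta\Big)^{1/\delta}.
$$

\begin{theorem}\label{dini}
{\rm(a)} If $\rho_0=\infty$, then there is an $\omega$-Calder\'on--Zygmund
operator $T$ with $T(1)=0$ that satisfies the usual sparse bound and maps some
$f\in C_c^\infty$ to an unbounded function. In particular, \eqref{ler} fails.

{\rm(b)} Let $\rho_0<\infty$ and $1\le q\le\infty$. The map
$f\mapsto M^\#_\delta(Tf)$ on $L^1_c$ is $\ell^q$-dominated by $\Omega(f;Q)$
for every $\omega$-Calder\'on--Zygmund operator $T$ with $T(1)=0$ if and only
if $(\rho_j)_{j\ge0}\in\ell^{q'}$.
\end{theorem}

The condition in (b) runs from the Dini condition at $q=1$ to the $\log$-Dini
condition at $q=\infty$. If $\omega(t)\simeq\log^{-a}(e/t)$ with $1<a<2$, it
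holds exactly for $q<1/(2-a)$.

Finally, Lerner \cite[Theorem 1.2]{L26} used \eqref{ler} to characterize the
inequality $|Tf|\lesssim I_1(|\nabla f|)$, where $I_1$ is the Riesz potential.
By Theorem \ref{dini}(a), the Dini condition is needed there as well.
Consider the potentials
$$
I_{1,q}g(x):=\Big\|t^{1-n}\int_{B(x,t)}g\Big\|_{L^q((0,\infty),\,dt/t)}.
$$
Up to constants, they decrease as $q$ grows, and $I_{1,1}=I_1$.

\begin{theorem}\label{sob}
Let $n\ge2$, $1\le r\le\frac n{n-1}$ and $1\le q\le\infty$. Let $T$ be
sublinear and $\ell^q$-dominated by $\langle f\rangle_{r,Q}$. Then
$|Tf|\lesssim I_{1,q}(|\nabla f|)$ a.e.\ for all $f\in C_c^\infty$ if and only
if $T$ satisfies \eqref{Sq}.
\end{theorem}

Section 2 collects definitions and elementary estimates. Theorems \ref{main}
and \ref{canc} are proved together in Section 3, and Theorems \ref{dini} and
\ref{sob} in Section 4.

\section{Preliminaries}
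Cubes are half-open with sides parallel to the axes, $aQ$ is the concentric
dilate of $Q$, and $\D(Q)$ is the family of dyadic subcubes of $Q$. Implicit
constants may depend on the fixed parameters, but never on $f$ or on the cubes.

\subsection{Calder\'on--Zygmund operators}\label{czo}
A modulus of continuity is a non-zero, non-decreasing, subadditive function
$\omega$ with $\omega(0)=\omega(0+)=0$. As in \cite{L26}, an
$\omega$-Calder\'on--Zygmund operator is a linear operator of weak type
$(1,1)$, given off the support of $f$ by a kernel $K$ such that
\begin{equation}\label{sm}
|K(x,y)-K(x',y)|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}
\quad\text{for }|x-x'|\le\frac{|x-y|}2.
\end{equation}
Fix $\theta\in C_c^\infty$ with $\chi_{B(0,1)}\le\theta\le\chi_{B(0,2)}$, and
set $\theta_j:=\theta(2^{-j}\cdot)$. The condition $T(1)=0$ means that
$\langle T\theta_j,\phi\rangle\to0$ as $j\to\infty$ for every
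$\phi\in C_c^\infty$ of integral zero.

Suppose that $\rho_0<\infty$ and $T(1)=0$, and let
$\widetilde Q:=5\sqrt n\,Q$. It is shown in the proof of
\cite[Proposition 2.3]{L26} that, for some constant $c_Q$,
\begin{equation}\label{id}
T\chi_{\widetilde Q}(x)=c_Q-\int_{\R^n\setminus\widetilde Q}\big(K(x,y)-K(x_Q,y)\big)dy
\quad\text{for a.e. }x\in Q.
\end{equation}
The integral is bounded by \eqref{sm}, and then $|c_Q|\lesssim1$ by the weak
type of $T$. Hence $(S_1)$ holds with $\varphi=\chi_{\widetilde I}$. Together
with the usual sparse bound, this is condition (i) of Theorem \ref{main} for
$q=r=1$.

\subsection{Sparse families and staircases}
If $\Ss$ is $\eta$-sparse, then $\sum_{R\in\Ss,\,R\subset Q}|R|\le|Q|/\eta$.
Call a family of cubes \emph{thin} if, for each $j$, it has a bounded number of
members with $2^j\le\ell_R<2^{j+1}$. The cubes of $\Ss$ that contain a given
point form a thin family, with bound $4^n/\eta$.

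If $\mathcal R$ is thin, $\ell_{k+1}\le\ell_k/2$ and $\tau>0$, then Schur's
test gives
\begin{equation}\label{schur}
\Big\|\Big(\sum_k|c_k|\min\Big\{\frac{\ell_R}{\ell_k},\frac{\ell_k}{\ell_R}\Big\}^\tau\Big)_{R\in\mathcal R}\Big\|_{\ell^q}
\lesssim\|c\|_{\ell^q}.
\end{equation}
The same holds with $\ell_R$ replaced by $t$, and $\ell^q$ on the left by
$L^q(dt/t)$.

A \emph{smooth staircase} is a finite sum $u=\sum_kc_k\phi_k$, where
$\phi_k\in C_c^\infty$ is supported in $5Q_k$,
$|\phi_k|+\ell_{Q_k}|\nabla\phi_k|\le1$, and $\ell_{Q_{k+1}}\le\ell_{Q_k}/2$.
Since
$\Omega_r(\phi_k;R)\lesssim\min\{\ell_R/\ell_{Q_k},(\ell_{Q_k}/\ell_R)^{n/r}\}$,
\eqref{schur} gives
\begin{equation}\label{stair}
\big\|(\Omega_r(u;R))_{R\in\mathcal R}\big\|_{\ell^q}\lesssim\|c\|_{\ell^q}
\quad\text{for every thin }\mathcal R.
\end{equation}

\begin{lemma}\label{indep}
If $T$ is sublinear and $\ell^q$-dominated by $\langle f\rangle_{r,Q}$, then
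\eqref{Sq} does not depend on the choice of $\varphi$.
\end{lemma}

\begin{proof}
Let $\varphi'$ be another choice, and let
$v:=\sum_kc_k(\varphi_{Q_k}-\varphi'_{Q_k})$. The $k$th term vanishes on
$3Q_k$. Hence, if $R$ meets $Q_J$, then
$$
\langle v\rangle_{r,R}\lesssim\sum_{k:\ \ell_{Q_k}<\ell_R}|c_k|(\ell_{Q_k}/\ell_R)^{n/r}.
$$
The domination and \eqref{schur} give
$\|Tv\|_{L^\infty(Q_J)}\lesssim A\|c\|_{\ell^q}$.
\end{proof}

\subsection{Local norms}\label{norms}
We treat two cases at once.

\emph{Case L.} Here $1\le r<\infty$, $X:=L^{r'}(\R^n)$ and $d:=n/r$.

\emph{Case H.} Here $s=\kappa+\sigma$, with an integer $\kappa\ge0$ and
$0<\sigma\le1$. We put $r:=1$ and $d:=n+s$, and let $X$ consist of the
functions $\phi\in C^\kappa(\R^n)$ with finite seminorm
$$
\|\phi\|_X:=\max_{|\alpha|=\kappa}\sup_{x\ne y}
\frac{|\partial^\alpha\phi(x)-\partial^\alpha\phi(y)|}{|x-y|^\sigma}.
$$

In both cases $dr\ge n$. For $f\in L^r_{\rm loc}$ and $U\in C_c^\infty$, define
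\begin{gather*}
[f]_Q:=\sup\Big\{\Big|\int f\phi\Big|:\|\phi\|_X\le1,\ \phi=0\text{ outside }Q\Big\},
\qquad\|f\|_Q:=\ell_Q^{-d}[f]_Q,\\
[U]:=\sup\Big\{\Big|\int U\phi\Big|:\|\phi\|_X\le1\Big\}\in[0,\infty].
\end{gather*}
Define $M_Q$ and $N^\la_Q$ by \eqref{defN}, and set
$O_Q^\la(f):=\inf_{p\in\Pm}N_Q^\la(f-p)$. All quantities with subscript $Q$
depend only on the restriction of $f$ to $Q$. Also, $[f]_Q$ increases with
$Q$, and $[U]_Q\le[U]$.

In Case L we have $\|f\|_Q=\langle f\rangle_{r,Q}$ and $[U]=\|U\|_{L^r}$. In
Case H the test functions for $[f]_Q$ satisfy
$|\partial^\alpha\phi|\lesssim\ell_Q^{s-|\alpha|}$ for $|\alpha|\le\kappa$, so
$\|f\|_Q\lesssim\langle f\rangle_Q$. By the weak type of $M$, in both cases
\begin{equation}\label{Nav}
\|f\|_Q\le N_Q^\la(f)\lesssim\la^{-1/r}\langle f\rangle_{r,Q},\qquad
N^\la_Q(f+h)\le N^\la_Q(f)+C\|h\|_{L^\infty(Q)}.
\end{equation}
Since all norms on $\Pm$ are equivalent, scaling gives, for fixed $a\ge1$,
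\begin{equation}\label{pol}
\|p\|_Q\simeq\|p\|_{L^\infty(aQ)}\qquad(p\in\Pm).
\end{equation}

\begin{lemma}\label{loc}
The following statements hold in both cases.
\begin{enumerate}
\item[(a)] There is $D_0\ge5$ such that, for finitely many $R_j\in\D(Q)$ with
pairwise disjoint dilates $D_0R_j$, we have $\sum_j[f]_{3R_j}^r\le[f]_{3Q}^r$.
If the functions $U_j$ have disjoint supports, then
$[\sum_jU_j]^r\le\sum_j[U_j]^r$.
\item[(b)] If $H=0$ outside $5Q$ and $\ell_R\ge\ell_Q$, then
$\|H\|_R\lesssim(\ell_Q/\ell_R)^{n/r}\|H\|_{7Q}$.
\item[(c)] There are linear maps $\E_Q:\Pm\to C_c^\infty$, obtained from
$\E_I$ by translation and dilation, such that $\supp\E_Qp\subset5Q$,
$\E_Qp=p$ on $3Q$, and
$$
[\E_Qp]\le C_0[p]_{3Q},\qquad|\E_Qp|+\ell_Q|\nabla\E_Qp|\lesssim\|p\|_{3Q}.
$$
\item[(d)] If $R\subset Q$, $\ell_Q\le a\ell_R$ and $p\in\Pm$, then
$N^\la_Q(f-p)\lesssim_aO^\la_Q(f)+\|f-p\|_R$.
\end{enumerate}
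\end{lemma}

\begin{proof}
In Case L, parts (a) and (b) are immediate. Consider Case H.

The second claim in (a) is the triangle inequality. For the first, take test
functions $\phi_j$ for $[f]_{3R_j}$ with $\int f\phi_j\ge0$. It suffices to
check that $\|\sum_j\phi_j\|_X\le1$. For $|\alpha|=\kappa$ we have
$|\partial^\alpha\phi_j|\le(2\ell_{R_j})^\sigma$. If $x\in3R_i$ and
$y\in3R_j$ with $i\ne j$, then
$|x-y|\ge\frac12(D_0-3)\max\{\ell_{R_i},\ell_{R_j}\}$. So the H\"older
inequality holds for this pair once $D_0$ is large in terms of $\sigma$. For
any other pair of points, at most one $\phi_j$ contributes.

For (b), multiply a test function for $[H]_R$ by a smooth cutoff equal to $1$
on $5Q$ and supported in $7Q$. By the Leibniz rule, the product has seminorm
$\lesssim(\ell_R/\ell_Q)^s$. Thus
$[H]_R\lesssim(\ell_R/\ell_Q)^s[H]_{7Q}$, which is (b).

For (c), let $\E_Ip$ be the product of $p$ and a fixed smooth cutoff equal to
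$1$ on $3I$ and supported in $5I$. In Case H, add a smooth function supported
in $5I\setminus3I$, depending linearly on $p$, so that all moments of order at
most $\kappa$ vanish. Then $[\E_Ip]<\infty$ by Taylor's formula. The estimates
follow because $\Pm$ is finite-dimensional.

For (d), let $p'\in\Pm$. By \eqref{pol} and \eqref{Nav},
$$
\|p-p'\|_{L^\infty(Q)}\lesssim_a\|f-p\|_R+\|f-p'\|_R\le\|f-p\|_R+a^dN_Q^\la(f-p').
$$
Apply the last inequality in \eqref{Nav}, and take the infimum over $p'$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{canc}}
Fix one of the two cases and the degree $m$. Let $T$ be sublinear and
$\ell^q$-dominated by $N_Q:=N_Q^\la$, with $\eta$-sparse families. After
dividing $T$ by a constant, we may assume that $A=1$. Set
$$
L:=\max\{35(2/\la)^{1/n},D_0\},\qquad D:=2L+7,\qquad Q^*:=(2L+1)Q.
$$
Every cube $R$ that meets $Q$ and has $\ell_R\le L\ell_Q$ lies in $Q^*$.

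The next result needs no testing condition. It says that, up to the desired
error, $Tf(x)$ is determined by the action of $T$ on a staircase.

\begin{theorem}\label{str}
There is $\la'\in(0,1)$ with the following property. Let $f\in\V$ and
$\supp f\subset3Q_0$, and put $\gamma(P):=O^{\la'}_{P^*}(f)$. Then there are a
$\frac12$-sparse family $\mathcal F\subset\D(Q_0)$ and polynomials
$p_P\in\Pm$ such that, for a.e.\ $x\in Q_0$, the cubes of $\mathcal F$
containing $x$ form a finite chain $Q_0=P_0\supsetneq\dots\supsetneq P_J$, and
\begin{gather}
\Big|T\Big(f-\sum_{k=1}^J\E_{P_k}p_{P_k}\Big)(x)\Big|
\lesssim\big\|(\gamma(P_k))_{k=0}^J\big\|_{\ell^q},\label{s1}\\
\|p_{P_k}\|_{3P_k}\lesssim\gamma(P_{k-1})\qquad(1\le k\le J).\label{s2}
\end{gather}
\end{theorem}

Assume for now that $q<\infty$. For $H\in\V$ and a bounded function $g\ge0$
vanishing outside $Q$, define
$$
\Lambda_Q(H,g):=\sup_{\Ss}\sum_{R\in\Ss:\ \ell_R\le L\ell_Q}N_R(H)^q\int_Rg,
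$$
the supremum being over $\eta$-sparse families. Given $W\in\V$, call
$U\in C_c^\infty$ \emph{admissible} for $(W,Q)$ if
$$
\supp U\subset5Q\quad\text{and}\quad[U]\le3C_0[W]_{3Q}.
$$
For $t\ge0$, we say that $(W,Q)$ is \emph{$t$-controlled} if
\begin{equation}\label{ctrl}
\int|T(W+U)|^qg\le t\int g+\Lambda_Q(W+U,g)
\end{equation}
for all admissible $U$ and all $g$ as above.

We show in three lemmas that this property holds at the top cube, survives the
subtraction of a polynomial, and passes to stopping cubes. In the last step
$t$ increases additively, which is the source of the $\ell^q$-sum.

\begin{lemma}\label{root}
If $f\in\V$ and $\supp f\subset3Q$, then $(f,Q)$ is
$C\|f\|_{Q^*}^q$-controlled.
\end{lemma}

\begin{proof}
Let $U$ be admissible and $H:=f+U$. Then $H=0$ outside $5Q$ and
$\|H\|_{7Q}\lesssim\|f\|_{Q^*}$. Given $R$ with $\ell_R>L\ell_Q$, let $Q'$ be
the cube concentric with $Q$ of measure $\la|R|$. Then
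$\ell_{Q'}\ge35\ell_Q$. A cube meeting both $5Q$ and $\R^n\setminus Q'$ has
side length at least $\ell_{Q'}/4$. So Lemma \ref{loc}(b) bounds $M_RH$
outside $Q'$, and
\begin{equation}\label{big}
N_R(H)\lesssim(\ell_Q/\ell_R)^{n/r}\|f\|_{Q^*}.
\end{equation}
Integrate the $q$th power of the sparse bound for $H$ against $g$. The cubes
with $\ell_R\le L\ell_Q$ contribute at most $\Lambda_Q(H,g)$. By \eqref{big}
and thinness, the others contribute at most $C\|f\|_{Q^*}^q\int g$.
\end{proof}

\begin{lemma}\label{rec}
Let $(W,Q)$ be $t$-controlled. There is $p\in\Pm$ such that $(W-\E_Qp,Q)$ is
$t$-controlled and
$$
\|W-p\|_{3Q}\le2\inf_{p'\in\Pm}\|W-p'\|_{3Q},\qquad\|p\|_{3Q}\le2\|W\|_{3Q}.
$$
\end{lemma}

\begin{proof}
Let $p$ minimize $[W-p]_{3Q}$. If $[W-p]_{3Q}>\frac12[W]_{3Q}$, the lemma holds
with $0$ in place of $p$. Otherwise $[p]_{3Q}\le\frac32[W]_{3Q}$. Let $U$ be
admissible for $(W-\E_Qp,Q)$. Since $\E_Qp=p$ on $3Q$,
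$$
[U-\E_Qp]\le3C_0[W-p]_{3Q}+C_0[p]_{3Q}\le3C_0[W]_{3Q}.
$$
Thus $U-\E_Qp$ is admissible for $(W,Q)$, and \eqref{ctrl} for this
perturbation is the required inequality.
\end{proof}

\begin{lemma}\label{desc}
There are $\la'\in(0,1)$ and $C_1>0$ with the following property. Let $(W,Q)$
be $t$-controlled, $\mu:=N^{\la'}_{Q^*}(W)$, and $h\in L^r_{\rm loc}$. Then
there are pairwise disjoint cubes $P_i\in\D(Q)$ with
$\sum_i|P_i|\le L^{-n}|Q|$ such that
\begin{enumerate}
\item[(a)] $|TW|^q\le t+C_1\mu^q$ a.e.\ on $Q\setminus\bigcup_iP_i$;
\item[(b)] each pair $(W,P_i)$ is $(t+C_1\mu^q)$-controlled;
\item[(c)] $\|h\|_{3P_i}\le N^{\la'}_{Q^*}(h)$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau:=2^{-n-3}L^{-n}$. We construct four exceptional sets
$Z_1,\dots,Z_4\subset Q$, each of measure at most $\tau|Q|$.

\emph{Step 1: maximal functions.} The set
$Y:=\{x\in Q^*:M_{Q^*}W(x)>\mu\}$ has measure at most $\la'|Q^*|$. Put
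\begin{gather*}
Z_1:=\{x\in Q:M\chi_Y(x)>3^{-n}\la/2\},\qquad G:=Q\setminus Z_1,\\
Z_2:=\{x\in Q:M_{Q^*}h(x)>N_{Q^*}^{\la'}(h)\},
\end{gather*}
where $M$ is the uncentered maximal operator over cubes. Fix $\la'$ so small
that $|Z_1|,|Z_2|\le\tau|Q|$. If $R\subset Q^*$ and $3R$ meets $G$, then
$|R\cap Y|\le\la|R|/2$. For such $R$, therefore,
\begin{equation}\label{good}
|\{x\in R:M_RW(x)>\mu\}|\le\tfrac\la2|R|,\qquad\|W\|_R\le N_R(W)\le\mu.
\end{equation}

\emph{Step 2: the size of $TW$.} Let
$Z_3:=\{x\in G:|TW(x)|^q>t+C_1\mu^q\}$. By \eqref{good} and sparseness,
$\Lambda_Q(W,\chi_{Z_3})\le\mu^q|Q^*|/\eta$. If $|Z_3|>0$, then \eqref{ctrl}
with $U=0$ and $g=\chi_{Z_3}$ gives $C_1\mu^q|Z_3|<\mu^q|Q^*|/\eta$. This
forces $\mu>0$, and $|Z_3|\le\tau|Q|$ if $C_1$ is large.

\emph{Step 3: bad cubes.} Call $R\in\D(Q)$ \emph{bad} if it meets $G$ and
$(W,R)$ is not $(t+C_1\mu^q)$-controlled. Let $Z_4$ be the union of the bad
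cubes. We claim that
\begin{equation}\label{claim}
\sum_j|R_j|\le\frac C{C_1}|Q|
\end{equation}
for every finite family of bad cubes $R_j$ whose dilates $DR_j$ are pairwise
disjoint, with $C$ independent of $C_1$. By the Vitali covering lemma, this
gives $|Z_4|\le(3D)^nC|Q|/C_1\le\tau|Q|$ for large $C_1$.

Write $\ell_j:=\ell_{R_j}$. For each $j$ there are $U_j$, admissible for
$(W,R_j)$, and a bounded $g_j\ge0$, vanishing outside $R_j$, such that
\begin{equation}\label{bad}
\int|T(W+U_j)|^qg_j>(t+C_1\mu^q)\int g_j+\Lambda_{R_j}(W+U_j,g_j).
\end{equation}
In particular, the right-hand side is finite and $\int g_j>0$. By homogeneity
we may assume that $\int g_j=|R_j|$. With independent symmetric random signs
$\e_j$, set
$$
U_\e:=\sum_j\e_jU_j,\qquad g_\e:=\sum_j(1+\e_j)g_j.
$$
By Lemma \ref{loc}(a),
$$
[U_\e]^r\le(3C_0)^r\sum_j[W]_{3R_j}^r\le(3C_0)^r[W]^r_{3Q},
$$
so $U_\e$ is admissible for $(W,Q)$. Further, ${\mathbb E}(1+\e_j)=1$ and
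${\mathbb E}\big((1+\e_j)(W+U_\e)\big)=W+U_j$. Sublinearity and Jensen's
inequality therefore give
$$
|T(W+U_j)|^q\le{\mathbb E}\big((1+\e_j)|T(W+U_\e)|^q\big)\quad\text{a.e.}
$$
Integrating against $g_j$, summing over $j$ and using \eqref{ctrl}, we obtain
\begin{equation}\label{jen}
\sum_j\int|T(W+U_j)|^qg_j\le t\sum_j|R_j|+{\mathbb E}\,\Lambda_Q(W+U_\e,g_\e).
\end{equation}

Next we show that
\begin{equation}\label{key}
N_R(W+U_\e)\lesssim\mu\quad\text{if $R$ meets some $R_j$ and }L\ell_j<\ell_R\le L\ell_Q.
\end{equation}
Such a cube satisfies $R\subset Q^*$ and $R_j\subset3R$, so \eqref{good}
applies to it. Hence it suffices to prove that $M_RU_\e\lesssim\mu$ outside
$\bigcup_i7R_i$, and that this union covers at most $\la|R|/2$ of $R$.

Let $R'$ be a cube containing a point outside $\bigcup_i7R_i$. If $R'$ meets
$5R_i$, then $\ell_i\le\ell_{R'}$ and $R_i\subset7R'$. Also
$[U_i]\lesssim[W]_{3R_i}\lesssim\mu\ell_i^d$, by \eqref{good} applied to
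$3R_i$. Summing over these $i$, and using Lemma \ref{loc}(a) and $dr\ge n$,
we get
$$
[U_\e]_{R'}^r\lesssim\mu^r\sum_i\ell_i^{dr}
\le\mu^r\ell_{R'}^{dr-n}|7R'|\lesssim\mu^r\ell_{R'}^{dr}.
$$
Thus $\|U_\e\|_{R'}\lesssim\mu$, which is the first assertion.

For the second, suppose that $7R_i$ meets $R$. If $i\ne j$, then $R$ also
meets the complement of $DR_i$, so $\ell_R\ge\frac12(D-7)\ell_i=L\ell_i$. For
$i=j$ this inequality holds by assumption. It follows that $DR_i\subset5R$. As
the cubes $DR_i$ are disjoint, these cubes $7R_i$ have total measure at most
$(7/D)^n|5R|\le\la|R|/2$. This proves \eqref{key}.

Now fix $\e$ and an $\eta$-sparse family $\Ss$, and consider the sum
$$
\sum_{j:\ \e_j=1}\ \sum_{R\in\Ss:\ \ell_R\le L\ell_Q}N_R(W+U_\e)^q\cdot2\int_Rg_j.
$$
Only pairs with $R\cap R_j\ne\emptyset$ matter. If $\ell_R\le L\ell_j$, then
$R\subset DR_j$, where $U_\e=U_j$. For a given $j$, these terms contribute at
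most $2\Lambda_{R_j}(W+U_j,g_j)$. By \eqref{key}, all the remaining terms
contribute at most
$$
C\mu^q\sum_{R\in\Ss:\,R\subset Q^*}\ \sum_{j:\,R_j\subset3R}|R_j|
\lesssim\mu^q\sum_{R\in\Ss:\,R\subset Q^*}|R|\lesssim\mu^q|Q|.
$$
Therefore
$$
\Lambda_Q(W+U_\e,g_\e)\le\sum_j(1+\e_j)\Lambda_{R_j}(W+U_j,g_j)+C\mu^q|Q|.
$$
Insert this into \eqref{jen} and compare with \eqref{bad}. The terms with $t$
and with $\Lambda_{R_j}$ cancel exactly, leaving
$C_1\mu^q\sum_j|R_j|<C\mu^q|Q|$. This proves \eqref{claim}.

\emph{Step 4: stopping cubes.} The set $Z:=Z_1\cup\dots\cup Z_4$ has measure
at most $2^{-n-1}L^{-n}|Q|$. Let $P_i$ be the maximal cubes in $\D(Q)$ with
$|P_i\cap Z|>2^{-n-1}|P_i|$. They cover $Z$ up to a null set, which gives (a),
and $\sum_i|P_i|\le L^{-n}|Q|$. By maximality, $|P_i\cap Z|\le|P_i|/2$, so
$P_i$ contains a point outside $Z$. Hence $P_i$ meets $G$ and is not bad,
which is (b). The same point lies outside $Z_2$, which gives (c).
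\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
Let $q<\infty$. We construct $\mathcal F$ recursively. To each
$P\in\mathcal F$ we attach $W_P\in\V$, $\pi_P\in\Pm$ and $t_P\ge0$ such that
$(W_P,P)$ is $t_P$-controlled and
\begin{equation}\label{ind}
W_P=f-\pi_P\ \text{ on }3P,\qquad N^{\la'}_{P^*}(f-\pi_P)\lesssim\gamma(P).
\end{equation}
The constant here will not depend on the generation. Write
$\mu(P):=N^{\la'}_{P^*}(W_P)$.

Start with $W_{Q_0}:=f$ and $\pi_{Q_0}:=0$. The function $f$ vanishes on a
cube $R\subset Q_0^*$ congruent to $Q_0$, so Lemma \ref{loc}(d) gives
\eqref{ind} and $\mu(Q_0)\lesssim\gamma(Q_0)$. By Lemma \ref{root} and
\eqref{Nav}, we can take $t_{Q_0}\lesssim\gamma(Q_0)^q$.

Given $P$, apply Lemma \ref{desc} to $(W_P,P)$ with $h=f-\pi_P$. The
resulting cubes $P'$ are the children of $P$. Since $\ell_{P'}\le\ell_P/L$, we
have $(P')^*\subset3P$. Let $p_{P'}$ be the polynomial given by Lemma
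\ref{rec} for $(W_P,P')$, and set
$$
W_{P'}:=W_P-\E_{P'}p_{P'},\qquad\pi_{P'}:=\pi_P+p_{P'},\qquad
t_{P'}:=t_P+C_1\mu(P)^q.
$$
Then $(W_{P'},P')$ is $t_{P'}$-controlled, and $W_{P'}=f-\pi_{P'}$ on $3P'$.
By Lemma \ref{rec},
$$
\|f-\pi_{P'}\|_{3P'}\le2\inf_{p\in\Pm}\|f-p\|_{3P'}\lesssim\gamma(P').
$$
So Lemma \ref{loc}(d) gives \eqref{ind} for $P'$, with a constant that does
not involve the previous steps. By Lemmas \ref{rec} and \ref{desc}(c), and by
\eqref{ind} for $P$,
$$
\|p_{P'}\|_{3P'}\le2\|f-\pi_P\|_{3P'}\le2N^{\la'}_{P^*}(f-\pi_P)\lesssim\gamma(P).
$$
This is \eqref{s2}. Finally, on $(P')^*$ we have
$W_{P'}=(f-\pi_{P'})+(p_{P'}-\E_{P'}p_{P'})$. The second summand is at most
$C\gamma(P)$ in modulus there, by \eqref{pol} and Lemma \ref{loc}(c). Hence
\eqref{Nav} and \eqref{ind} give
$$
\mu(P')\lesssim\gamma(P')+\gamma(P).
$$

The children of $P$ cover at most half of $P$. Thus $\mathcal F$ is
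$\frac12$-sparse, and almost every $x\in Q_0$ lies in a finite chain
$P_0\supsetneq\dots\supsetneq P_J$ of its cubes. By Lemma \ref{desc}(a) for
$P_J$,
$$
|TW_{P_J}(x)|^q\le t_{Q_0}+C_1\sum_{k=0}^J\mu(P_k)^q\lesssim\sum_{k=0}^J\gamma(P_k)^q
$$
for almost every such $x$. Since
$W_{P_J}=f-\sum_{k=1}^J\E_{P_k}p_{P_k}$, this is \eqref{s1}.

For $q=\infty$, replace \eqref{ctrl} by
$$
|T(W+U)(x)|\le\max\Big\{t,\sup_{R\ni x:\ \ell_R\le L\ell_Q}N_R(W+U)\Big\}
\quad\text{for a.e. }x\in Q.
$$
By \eqref{big}, Lemma \ref{root} holds with $C\|f\|_{Q^*}$, and Lemma
\ref{rec} is unchanged. Lemma \ref{desc} holds with $|TW|$ and
$\max\{t,C_1\mu\}$ in place of $|TW|^q$ and $t+C_1\mu^q$. Indeed, $Z_3$ is
null by \eqref{good}, and \eqref{key} for a single cube $R_j$ shows that there
are no bad cubes. The recursion is then the same, with maxima in place of
sums.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{canc}]
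In Case L we have $N^\la_Q(f)\simeq\langle f\rangle_{r,Q}$ by \eqref{Nav}, and
$\Omega_r(f;Q)\simeq\inf_c\langle f-c\rangle_{r,Q}$. So it suffices to prove
the equivalences of Theorem \ref{canc} in both cases. The implication
(iii)$\Rightarrow$(ii) is trivial.

Assume (ii). Then $T$ is $\ell^q$-dominated by $N_Q^\la(f)$. By \eqref{Nav}
and \eqref{stair},
\begin{equation}\label{test}
\|Tu\|_{L^\infty}\lesssim\|c\|_{\ell^q}\quad\text{for every smooth staircase }u.
\end{equation}
This gives \eqref{Sq} for $\varphi=\E_I1$, and then for every $\varphi$ by
Lemma \ref{indep}. Hence (ii)$\Rightarrow$(i).

It remains to prove (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii). Apply
Theorem \ref{str}, with $m=0$ for the first implication and with the given $m$
for the second. We claim that $u:=\sum_{k=1}^J\E_{P_k}p_{P_k}$ satisfies
$$
\|Tu\|_{L^\infty(P_J)}\lesssim\big\|(\gamma(P_k))_{k=0}^{J}\big\|_{\ell^q}.
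$$
In the first case the $p_{P_k}$ are constants, and the claim follows from
\eqref{s2} and \eqref{Sq} with $\varphi=\E_I1$, which is available by Lemma
\ref{indep}. In the second case it follows from \eqref{s2}, Lemma \ref{loc}(c)
and \eqref{test}. Only countably many functions $u$ occur. So \eqref{s1} and
sublinearity give
\begin{equation}\label{local}
|Tf|\lesssim\Big(\sum_{P\in\mathcal F}O^{\la'}_{P^*}(f)^q\chi_P\Big)^{1/q}
\quad\text{a.e. on }Q_0.
\end{equation}

As in \cite{LO20}, partition $\R^n$ into a cube $S\supset\supp f$ and, for
each $k\ge0$, the $3^n-1$ cubes congruent to $3^kS$ that tile
$3^{k+1}S\setminus3^kS$. Every cube $Q_0$ of this partition satisfies
$\supp f\subset3Q_0$, so \eqref{local} holds on it. The union of the
corresponding families $\mathcal F$ is $\frac12$-sparse. The dilates $P^*$ of
its cubes form the required family, which is $\frac12(2L+1)^{-n}$-sparse. All
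the estimates are linear in $A$ and $B$, which gives the statement about the
constants.
\end{proof}

\begin{remark}
For $q<\infty$, the domination in (i) was used only in Lemmas \ref{indep} and
\ref{root}. In both places it suffices to know that
$$
\int|Tf|^qg\le A^q\sup_\Ss\sum_{Q\in\Ss}N_Q^\la(f)^q\int_Qg
$$
for bounded, compactly supported $g\ge0$. Thus the pointwise bounds (ii) and
(iii) already follow from this integral bound and \eqref{Sq}.
\end{remark}

\section{Proof of Theorems \ref{dini} and \ref{sob}}

\begin{proof}[Proof of Theorem \ref{dini}]
We begin with sufficiency in (b). Consider the sublinear operator
$$
M_\omega f(x):=\sup_{Q\ni x}\sum_{k\ge0}\omega(2^{-k})\langle f-f_Q\rangle_{2^kQ}.
$$
Fix $Q$ and let $c:=f_{\widetilde Q}$. By \eqref{id}, for a.e.\ $z\in Q$,
$$
Tf(z)=T\big((f-c)\chi_{\widetilde Q}\big)(z)
+\int_{\R^n\setminus\widetilde Q}\big(K(z,y)-K(x_Q,y)\big)(f(y)-c)\,dy+{\rm const}.
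$$
Kolmogorov's inequality for the first term and \eqref{sm} for the second give
$M^\#_\delta(Tf)\lesssim M_\omega f$.

Next, $M_\omega f\lesssim Mf$, and $M$ is $\ell^\infty$-dominated by
$\langle f\rangle_Q$, by the standard stopping time argument in finitely many
dyadic lattices. Hence $M_\omega$ is $\ell^q$-dominated by
$\langle f\rangle_Q$. If $u$ is a smooth staircase, then
$\langle u-u_Q\rangle_{2^kQ}\lesssim\sum_{j=0}^k\Omega(u;2^jQ)$. H\"older's
inequality and \eqref{stair} give
$$
M_\omega u\lesssim\sup_Q\sum_{j\ge0}\rho_j\Omega(u;2^jQ)
\lesssim\|\rho\|_{\ell^{q'}}\|c\|_{\ell^q}.
$$
So $M_\omega$ satisfies \eqref{Sq}, and Theorem \ref{main} applies to it.

The remaining assertions use one construction. Let $\psi\ge0$ be smooth,
supported in $\{1<|y|<2\}$, with integral one, and let
$\psi_k:=2^{-kn}\psi(2^{-k}\cdot)$. Consider
\begin{equation}\label{model}
Tf=\sum_{k}a_k\langle f,\psi_k\rangle\theta_{i(k)},\qquad
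i(k)\le k,\quad|a_k|\lesssim\omega(2^{i(k)-k}).
\end{equation}
Then $|Tf|\lesssim\sum_k\langle f\rangle_{Q_k}\chi_{Q_k}$ with
$Q_k:=2^{k+2}I$. These cubes form a sparse family, so $T$ satisfies the usual
sparse bound and is of weak type $(1,1)$.

For each $y$, at most one $k$ contributes to the kernel $K(x,y)$. Suppose that
$|x-x'|\le|x-y|/2$ and $K(x,y)\ne K(x',y)$. Then $|x-y|\lesssim2^k$.
Subadditivity gives $\omega(t)\min\{1,v/t\}\le2\omega(v)$, and therefore
$$
|K(x,y)-K(x',y)|\lesssim
\frac{\omega(2^{i(k)-k})}{2^{kn}}\min\Big\{1,\frac{|x-x'|}{2^{i(k)}}\Big\}
\lesssim\frac{\omega(2^{-k}|x-x'|)}{2^{kn}}.
$$
Thus a positive multiple of $T$ is an $\omega$-Calder\'on--Zygmund operator.

To prove (a), use $\rho_0=\infty$ to choose pairwise disjoint finite sets
$F_j\subset\{2,3,\dots\}$, $j\ge1$, and numbers
$0\le b_k\le\omega(2^{-j-k})$, $k\in F_j$, with $\sum_{k\in F_j}b_k=1$. The
operator
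$$
Tf:=\sum_{j\ge1}\Big(\langle f,\psi_{-j}\rangle-\sum_{k\in F_j}b_k\langle f,\psi_k\rangle\Big)\theta_{-j}
$$
has the form \eqref{model}. For $f=\theta_l$, each bracket lies in $[-1,1]$
and vanishes for large $l$. Since $\sum_j\theta_{-j}\in L^1$, we get
$T\theta_l\to0$ in $L^1$, so $T(1)=0$. However,
$T\theta_1=\sum_{j\ge1}\theta_{-j}$ is unbounded, whereas the right-hand side
of \eqref{ler} is bounded for $f=\theta_1$ by \eqref{stair}.

For necessity in (b), take
$$
Tf:=\theta\sum_{k\ge1}\omega(2^{-k})\langle f,\psi_0-\psi_k\rangle,
$$
which again has the form \eqref{model}. For $j\ge1$ we have
$T\theta_j=t_j\theta$ with $\rho_{j+1}\le t_j\le\rho_j$. In particular,
$T(1)=0$. For a finite sum $u=\sum_jc_j\theta_j$,
$$
M_\delta^\#(Tu)=\Big|\sum_jc_jt_j\Big|M_\delta^\#\theta,
$$
and $M^\#_\delta\theta\gtrsim1$ on $B(0,1)$. If the $\ell^q$-domination holds,
then \eqref{stair} gives $|\sum_jc_jt_j|\lesssim\|c\|_{\ell^q}$. Hence
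$(t_j)\in\ell^{q'}$, and so $(\rho_j)\in\ell^{q'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Assume \eqref{Sq}. By Theorem \ref{main} and the Sobolev--Poincar\'e
inequality, $T$ is $\ell^q$-dominated on $C_c^\infty$ by
$\ell_Q\langle\nabla f\rangle_Q$. If $x\in Q$ and
$\sqrt n\,\ell_Q\le t\le2\sqrt n\,\ell_Q$, then
$$
\ell_Q\langle\nabla f\rangle_Q\lesssim t^{1-n}\int_{B(x,t)}|\nabla f|.
$$
The cubes of a sparse family that contain $x$ form a thin family. It follows
that $|Tf|\lesssim I_{1,q}(|\nabla f|)$.

Conversely, a smooth staircase $u$ satisfies
$$
t^{1-n}\int_{B(x,t)}|\nabla u|\lesssim
\sum_k|c_k|\min\big\{t/\ell_{Q_k},(\ell_{Q_k}/t)^{n-1}\big\}.
$$
Since $n\ge2$, the integral form of \eqref{schur} gives
$I_{1,q}(|\nabla u|)\lesssim\|c\|_{\ell^q}$. The assumed inequality then
yields \eqref{test}, and \eqref{Sq} follows by Lemma \ref{indep}.
\end{proof}

\begin{remark}
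The staircase condition requires no smoothness of a kernel. Suppose that
$|b(\xi)|\lesssim\min\{|\xi|,|\xi|^{-1}\}^\tau$ with $0<\tau<1$, and let $T_t$
be the Fourier multiplier with symbol $b(t\xi)$. For $\varphi\in C_c^\infty$,
Fourier inversion gives
$\|T_t\varphi_Q\|_{L^\infty}\lesssim\min\{t/\ell_Q,\ell_Q/t\}^\tau$. By
\eqref{schur}, the square function $(\int_0^\infty|T_tf|^2\,dt/t)^{1/2}$
satisfies $(S_2)$. Hence every $\ell^2$-domination of it, by averages or by
the coefficients $N_Q^\la$, improves to one by the corresponding oscillations,
modulo polynomials of any degree.
\end{remark}

\end{document}
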